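\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}

\title{Lifting Tilting Bundles by Maps of Constant Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karmazyn proved that a tilting bundle lifts to a deformation over a complete local ring, or to an equivariant deformation over a base with a good $\CC^*$-action, and that its endomorphism algebra then deforms flatly. We give one short proof of both results. The bundle is written as the image of a single map between sums of line bundles, and a lift of this map is corrected until it has constant rank. The corrections converge in the complete case and stop after finitely many steps in the graded case. The proof uses no formal schemes and no algebraisation theorem.
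\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $T_0$ be a tilting bundle on a scheme $X_0$, so that $X_0$ is derived equivalent to the algebra $A_0=\End_{X_0}(T_0)$. If $T_0$ extends to a tilting bundle on a deformation of $X_0$, then the endomorphisms of the extension give a matching deformation of $A_0$. Such extensions were anticipated by Buchweitz and Hille \cite[Section 3.8]{BH}, and Karmazyn proved that they exist over complete local bases and over positively graded bases \cite[Theorems 3.4 and 5.4]{Kar}. The graded theorem yields deformed reconstruction algebras and certain symplectic reflection algebras.

Karmazyn's proof builds on an argument of Bezrukavnikov and Kaledin \cite[Theorem 2.10]{BK}. Obstruction theory lifts $T_0$ to each infinitesimal neighbourhood of $X_0$, and Grothendieck's existence theorem algebraises these lifts. The tilting property is then checked by derived base change, a flatness lemma of Bridgeland, and a criterion of Toda and Uehara \cite{TU}. The graded case takes three further steps: the linearisation is lifted over the completed base, the bundle is descended from the completion by a result of Namikawa \cite[Proposition A.6]{Nam}, and the tilting property is checked a second time.

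A similar passage from a neighbourhood of the fixed fibre to the whole scheme occurs in work of Kaledin \cite[Theorem 1.8]{Kal}. Later, Hara used lifts of tilting bundles to deform equivalences between crepant resolutions \cite{Hara}. Barmeier and Wang treated formal deformations of the category of sheaves \cite[Proposition 3.21]{BW}, and Kawamata treated noncommutative deformations over Artinian rings by \v{C}ech obstruction theory \cite{Kaw}.

Here we construct the lift directly on the total space, by an argument that is the same in the complete and graded cases.

\subsection{The lifting theorems}

The two results are as follows. Lifts and deformations are defined in Section \ref{sec:defs}.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $(D,d)$ be a complete local Noetherian $\CC$-algebra and $R$ a Noetherian $D$-algebra which is $d$-adically complete. Let $X$ be projective over $R$ and flat over $D$, with fibre $X_0$ over $d$.

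Every tilting bundle $T_0$ on $X_0$ has a lift $T$ to $X$. This lift is unique up to isomorphism and is a tilting bundle. The algebra $A=\End_X(T)$ is flat over $D$, and restriction to $X_0$ induces an isomorphism $A\otimes_D D/d\cong\End_{X_0}(T_0)$.
\end{theorem*}

\begin{theorem*}[Theorem \ref{thm:graded}]
Let $D\to R$ be a homomorphism of non-negatively graded Noetherian $\CC$-algebras with degree zero part $\CC$, and put $d=D_{>0}$. Let $X\to\Spec R$ be a $\CC^*$-equivariant projective morphism, with $X$ flat over $D$ and with fibre $X_0$ over $d$. Suppose that $X$ or $X_0$ is normal.

Then the same conclusions hold for equivariant tilting bundles and equivariant lifts. The algebra $A$ and the isomorphism $A\otimes_D D/d\cong\End_{X_0}(T_0)$ are graded.
\end{theorem*}

Completeness of $R$ is not listed in \cite[Theorem 3.4]{Kar}, but it is used in the proof of \cite[Lemma 3.2]{Kar}, where $R$ is identified with $\varprojlim R/d^mR$. The theorem is false if this hypothesis is simply omitted, as Example \ref{ex:counter} shows. It holds when $D$ is Artinian, when $R$ is finite over $D$, and when $D\to R$ is a local homomorphism of complete local rings.

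The graded theorem is proved in \cite[Section 5]{Kar} for normal $X$, while the introduction of that paper states it for normal $X_0$. We prove both versions. Flatness of $R$ over $D$, which is assumed throughout \cite{Kar}, is not needed.

\subsection{The method}

By Serre's theorem, $T_0$ is the image of a map $P|_{X_0}\to Q|_{X_0}$, where $P$ and $Q$ are sums of line bundles on $X$. It is enough to extend this to a map $P\to Q$ of constant rank. Modulo each power of $d$, the error is a map from the kernel to the cokernel, and $\Ext^2(T_0,T_0)=0$ allows us to cancel it. The whole approximation takes place in the finitely generated $R$-module $\Hom_X(P,Q)$. If $R$ is complete, it converges. If $R$ is graded, the $m$th correction is an element of degree zero in $d^m\Hom_X(P,Q)$, and so vanishes for large $m$. In that case the image is algebraic and equivariant by construction.

Sections \ref{sec:prelim} and \ref{sec:lifting} contain the entire argument. They rely on Serre's theorems, Nakayama's lemma, Krull's intersection theorem, and the fact that the powers of an ample line bundle generate the derived category. The graded case also needs an equivariant ample line bundle. For normal $X$ we obtain it from Sumihiro's theorem, as in \cite{Kar}. For normal $X_0$ it takes an additional argument, Proposition \ref{prop:ample}, which is used nowhere else.

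Several of the ingredients are old. The normal space to a locus of matrices of fixed rank is classically $\Hom(\ker,\coker)$ \cite[Chapter II]{ACGH}. Modules with vanishing $\Ext^2$ are lifted order by order in \cite{ADS}, and reduction to maps between sums of line bundles underlies the projective case of Grothendieck's existence theorem \cite[III, 5.2]{EGA}. Lemma \ref{lem:basechange} is the standard \v{C}ech argument of \cite[Section 5]{Mum}, a form of which is also used in \cite{Kaw}. The complex in Lemma \ref{lem:generation} is an explicit model of the cone of the counit considered in \cite[Lemma 3.3]{TU} and \cite[Proposition 5.1]{Kar}. Our contribution is to reduce the lifting problem to a single map of constant rank, which removes both algebraisation steps and the separate lifting of the action.

\subsection{Contents}

Section \ref{sec:prelim} fixes the two settings and proves the base change lemma. Section \ref{sec:lifting} constructs the lift and shows that it is tilting. Section \ref{sec:equivariant} supplies the equivariant ample line bundle, and Section \ref{sec:examples} gives two examples.

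\section{Preliminaries}\label{sec:prelim}

\subsection{Settings and notation}\label{sec:defs}

Throughout, $D\to R$ is a homomorphism of Noetherian $\CC$-algebras, $d\subset D$ is a maximal ideal, and $k=D/d$. The morphism $\pi\colon X\to\Spec R$ is projective and $X$ is flat over $D$. We put $X_0=X\times_{\Spec D}\Spec k$, and a subscript $0$ denotes restriction to $X_0$. A \emph{bundle} is a locally free coherent sheaf. We work in either of two settings.
\begin{itemize}
\item \emph{The complete setting.} The ring $R$ is $d$-adically complete.
\item \emph{The graded setting.} The map $D\to R$ is a homomorphism of non-negatively graded algebras with degree zero part $\CC$, the ideal $d$ is $D_{>0}$, and $\CC^*$ acts on $X$ so that $\pi$ is equivariant. In the language of \cite{Kar}, the actions on $\Spec D$ and $\Spec R$ are good.
\end{itemize}
In the graded setting, coherent sheaves are taken to be equivariant, modules to be graded, closed subsets to be invariant, and maps to have degree zero. The symbols $\Hom$ and $\Ext$ still denote the full graded modules. A surjection of graded modules is surjective in degree zero, so any preimage of a map that we choose can be taken to have degree zero.

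A \emph{lift} of a bundle $E_0$ on $X_0$ is a $D$-flat coherent sheaf $E$ on $X$ with an isomorphism $E|_{X_0}\cong E_0$. Isomorphisms of lifts must respect these identifications. A \emph{deformation} of an algebra $A_0$ is a flat $D$-algebra $A$ with an isomorphism $A\otimes_Dk\cong A_0$.

We use Serre's theorems in the following form \cite[II.5.17, III.5.2]{Hart}. If $F$ is coherent on $X$ or $X_0$ and $\OO(1)$ is ample, then the cohomology groups of $F$ are finitely generated $R$-modules, and for $n\gg0$ the sheaf $F(n)$ is globally generated and has no higher cohomology.

\subsection{Derived categories and tilting}

Let $\mathbf D(X)$ be the unbounded derived category of quasicoherent sheaves, with no group action. A set of objects \emph{generates} it if no proper triangulated subcategory closed under direct sums contains them. The integer powers of an ample line bundle generate $\mathbf D(X)$ \cite[Example 1.10 and Theorem 2.1]{Nee}.

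A bundle $T$ is \emph{tilting} if it generates and $\Ext^{>0}_X(T,T)=0$. For any bundle $T$, the functor $\RHom_X(T,-)$ is computed by the \v{C}ech complex of a finite affine cover. It therefore has finite cohomological dimension and commutes with direct sums, so the compactness required in \cite{Kar} is automatic. If $T$ generates and $\RHom_X(T,\GG)=0$, then $\GG=0$ in $\mathbf D(X)$, because the objects $Y$ with $\RHom_X(Y,\GG)=0$ form a triangulated subcategory closed under direct sums.

\subsection{Nakayama's lemma and base change}

The three lemmas below hold in both settings.

\begin{lemma}\label{lem:nakayama}
\begin{enumerate}
\item A finitely generated $R$-module $M$ with $M=dM$ is zero.
\item A closed subset of $X$ disjoint from $X_0$ is empty. In particular, a coherent sheaf $F$ with $F_0=0$ is zero, and a coherent sheaf which is free at each point of $X_0$ is a bundle.
\item Any lift of a bundle is a bundle.
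\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the complete setting $dR$ lies in the Jacobson radical. In the graded setting $M$ is bounded below and $d$ raises degrees.

(2) The image of the subset under $\pi$ is a closed set $V(J)$ disjoint from $V(dR)$, so $R/J=0$ by (1). Apply this to the support and to the non-free locus.

(3) Let $E$ be a lift and $x\in X_0$. Lifting a basis gives a surjection $\OO_{X,x}^r\to E_x$ which is bijective modulo $d$. As $E$ is $D$-flat, its kernel $N$ satisfies $N=dN$, so $N=0$. Now use (2).
\end{proof}

\begin{lemma}\label{lem:basechange}
Let $E$ and $F$ be bundles on $X$ with $\Ext^{>0}_{X_0}(E_0,F_0)=0$. Then $\Ext^{>0}_X(E,F)=0$, the module $\Hom_X(E,F)$ is flat over $D$, and restriction induces an isomorphism
\[
\Hom_X(E,F)\otimes_Dk\cong\Hom_{X_0}(E_0,F_0).
\]
\end{lemma}

\begin{proof}
The \v{C}ech complex $\check C$ of $E^\vee\otimes F$ for a finite affine cover is a bounded complex of flat $D$-modules. It computes $\Ext_X(E,F)$, and $\check C\otimes_Dk$ computes $\Ext_{X_0}(E_0,F_0)$. Suppose that $\check C$ is exact in degrees greater than $i$, and let $Z^i$ be the module of $i$-cocycles. In the bounded exact sequence
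\[
0\to Z^i\to\check C^i\to\check C^{i+1}\to\cdots
\]
all terms after $Z^i$ are flat. So $Z^i$ is flat too, and the sequence stays exact after tensoring with any $D$-module. Hence $H^i(\check C)\otimes_Dk=H^i(\check C\otimes_Dk)$. If $i>0$, then Lemma \ref{lem:nakayama}(1) gives $H^i(\check C)=0$. By descending induction we reach $i=0$, where $Z^0=\Hom_X(E,F)$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $E_0$ is a bundle with $\Ext^{>0}_{X_0}(E_0,E_0)=0$, then any two lifts of $E_0$ are isomorphic.
\end{lemma}

\begin{proof}
Both lifts are bundles, and by Lemma \ref{lem:basechange} the identity of $E_0$ extends to a map between them. The locus where this map is not invertible is closed and misses $X_0$, so it is empty.
\end{proof}

\section{Deformations and tilting}\label{sec:lifting}

Fix a globally generated ample line bundle $\OO(1)$ on $X$. In the graded setting we assume in this section that it can be chosen equivariant.

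For the next two lemmas and the proposition, $E_0$ is a bundle on $X_0$ with $\Ext^2_{X_0}(E_0,E_0)=0$.

\begin{lemma}\label{lem:image}
There are bundles $P$ and $Q$ on $X$, and exact sequences of bundles
\[
0\to K\to P_0\to E_0\to0,\qquad 0\to E_0\to Q_0\to C\to0
\]
on $X_0$, such that both of the natural maps
\[
\Hom_X(P,Q)\longrightarrow\Hom_{X_0}(P_0,Q_0)\longrightarrow\Hom_{X_0}(K,C)
\]
are surjective.
\end{lemma}

\begin{proof}
Choose $n$ so that $E_0(n)$, $E_0^\vee(n)$ and $\OO_{X_0}(2n)$ are globally generated and have no higher cohomology. Generating sections of $E_0(n)$ give a surjection $P_0\to E_0$, where $P$ is a finite sum of copies of $\OO(-n)$. Dually, generating sections of $E_0^\vee(n)$ embed $E_0$ as a subbundle of $Q_0$, where $Q$ is a finite sum of copies of $\OO(n)$. In the graded setting we take homogeneous sections and shift the gradings of the summands to match.

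The first map is surjective by Lemma \ref{lem:basechange}. The second is the composite
\[
\Hom_{X_0}(P_0,Q_0)\to\Hom_{X_0}(K,Q_0)\to\Hom_{X_0}(K,C).
\]
The cokernels of these two arrows embed in $\Ext^1(E_0,Q_0)$ and $\Ext^1(K,E_0)$ respectively. The former vanishes by the choice of $n$. The latter lies in an exact sequence between $\Ext^1(P_0,E_0)=0$ and $\Ext^2(E_0,E_0)=0$.
\end{proof}

Let $\phi_0$ be the composite $P_0\to E_0\to Q_0$, and let $\phi\colon P\to Q$ be any extension of $\phi_0$. For each $x\in X_0$ there are bases of $P_x$ and $Q_x$ in which
\begin{equation}\label{eq:normal}
\phi=\begin{pmatrix}1&0\\0&s\end{pmatrix},\qquad s\equiv0\pmod d.
\end{equation}
Indeed, $\phi_0$ has this form with $s=0$. After lifting the bases, the upper left block of $\phi$ is invertible and can be used to clear the two blocks beside it. The second parts of these bases reduce to bases of $K$ and of $C$.

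We say that $\phi$ has \emph{constant rank modulo $d^m$} if $\coker\phi\otimes_DD/d^m$ is locally free over $\OO_X/d^m\OO_X$. Since $(\coker\phi)_x=\coker s$ and the entries of $s$ lie in the maximal ideal, this means exactly that $s\equiv0\pmod{d^m}$ at every $x\in X_0$.

\begin{lemma}\label{lem:correct}
If $\phi$ extends $\phi_0$ and has constant rank modulo $d^m$, where $m\ge1$, then there is $\psi\in d^m\Hom_X(P,Q)$ such that $\phi+\psi$ has constant rank modulo $d^{m+1}$.
\end{lemma}

\begin{proof}
Put $V=d^m/d^{m+1}$. By flatness, $d^mQ/d^{m+1}Q=Q_0\otimes_kV$. Given a local section $v$ of $K$, extend it locally to a section $\tilde v$ of $P$ with $\phi(\tilde v)\in d^mQ$, and let $\delta_\phi(v)$ be the image of $\phi(\tilde v)$ in $C\otimes_kV$.

In the bases \eqref{eq:normal}, the possible choices are $\tilde v=(a,b)$ with $a\equiv0\pmod{d^m}$ and $b\equiv v\pmod d$. The result is $sb$ modulo $d^{m+1}$, which depends only on $v$. So we obtain a well-defined element
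\[
\delta_\phi\in\Hom_{X_0}(K,C)\otimes_kV,
\]
given locally by $s$ modulo $d^{m+1}$. It vanishes if and only if $\phi$ has constant rank modulo $d^{m+1}$. In the graded setting it has degree zero, because its definition involves only $\phi$.

Let $\psi=\sum c_i\psi_i$ with $c_i\in d^m$ and $\psi_i\in\Hom_X(P,Q)$. The same $\tilde v$ serves for $\phi$ and for $\phi+\psi$, so
\[
\delta_{\phi+\psi}=\delta_\phi+\sum\bar\psi_i\otimes\bar c_i,
\]
where the bars denote images in $\Hom_{X_0}(K,C)$ and $V$. By Lemma \ref{lem:image} we can choose $\psi$ to make the right hand side zero.
\end{proof}

\begin{proposition}\label{prop:lift}
The bundle $E_0$ lifts to a bundle on $X$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:image}, $\phi_0$ has an extension $\phi_1\colon P\to Q$. Lemma \ref{lem:correct} then gives a sequence of extensions $\phi_m$, of constant rank modulo $d^m$, with
\[
\phi_{m+1}-\phi_m\in d^mH,\qquad H=\Hom_X(P,Q).
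\]
The $R$-module $H$ is finitely generated. In the complete setting it is therefore $d$-adically complete, and the sequence converges. In the graded setting $d^mH$ is zero in degree zero for $m\gg0$, and the sequence is eventually constant. In either case there is a map $\phi$ with $\phi-\phi_m\in d^mH$ for all $m\geq1$.

This map has constant rank modulo every power of $d$. By Krull's intersection theorem, the block $s$ in \eqref{eq:normal} vanishes at each point of $X_0$. So $\coker\phi$ is a bundle by Lemma \ref{lem:nakayama}(2). It follows that the image $E$ of $\phi$ is a subbundle of $Q$, and that $E|_{X_0}$ is the image of $\phi_0$, which is $E_0$.
\end{proof}

It remains to prove generation.

\begin{lemma}\label{lem:generation}
If $T$ is a bundle on $X$ and $T_0$ is tilting, then $T$ generates $\mathbf D(X)$.
\end{lemma}

\begin{proof}
Let $F=\OO(n)$, with $n$ large enough that $\Ext^{>0}_{X_0}(T_0,F_0)=0$. The algebra $A=\End_X(T)$ and the right $A$-module $M=\Hom_X(T,F)$ are finite over $R$. So $M$ has a resolution $\Phi^\bullet$ by finitely generated free $A$-modules. Consider the complex of bundles
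\[
\GG=\bigl(\cdots\to\Phi^{-1}\otimes_AT\to\Phi^0\otimes_AT\to F\to0\bigr).
\]
Applying $\Hom_X(T,-)$ termwise returns the exact complex $\Phi^\bullet\to M\to0$. By Lemma \ref{lem:basechange} this is a bounded above complex of flat $D$-modules, so it stays exact after tensoring with $k$. By the same lemma, the result is $\Hom_{X_0}(T_0,\GG_0)$. The terms of $\GG_0$ are acyclic for $\Hom_{X_0}(T_0,-)$, which has finite cohomological dimension. Thus $\RHom_{X_0}(T_0,\GG_0)=0$, and $\GG_0$ is exact because $T_0$ generates.

The highest non-zero cohomology sheaf of a bounded above complex of bundles commutes with restriction. Hence $\GG$ is exact by Lemma \ref{lem:nakayama}(2).

Let $\mathcal S$ be the smallest triangulated subcategory of $\mathbf D(X)$ containing $T$ and closed under direct sums. It contains $\Phi^\bullet\otimes_AT$, which is the homotopy colimit of its bounded brutal truncations. So it contains $\OO(n)$ for all $n\gg0$. If $N$ sections generate $\OO(1)$, their Koszul complex gives exact sequences
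\[
0\to\OO(n)\to\OO(n+1)^{\oplus N}\to\cdots\to\OO(n+N)\to0.
\]
By descending induction $\mathcal S$ contains every $\OO(n)$, and so $\mathcal S=\mathbf D(X)$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume either the complete setting, or the graded setting with an equivariant ample line bundle on $X$. Every tilting bundle $T_0$ on $X_0$ has a lift $T$, unique up to isomorphism, and $T$ is a tilting bundle. Restriction makes $A=\End_X(T)$ a deformation of $A_0=\End_{X_0}(T_0)$ over $D$, which is graded in the graded setting. Up to isomorphism, this deformation is determined by $T_0$ and the deformation $X$ of $X_0$.
\end{theorem}

\begin{proof}
The lift exists by Proposition \ref{prop:lift}, is unique by Lemma \ref{lem:unique}, and generates by Lemma \ref{lem:generation}. Lemma \ref{lem:basechange} with $E=F=T$ shows that $\Ext_X^{>0}(T,T)=0$, that $A$ is flat over $D$, and that the restriction homomorphism $A\to A_0$ induces $A\otimes_Dk\cong A_0$. In the graded setting restriction preserves degrees. Finally, conjugation by an isomorphism of lifts identifies their endomorphism algebras compatibly with the maps to $A_0$.
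\end{proof}

\section{$\CC^*$-Equivariant deformations and tilting}\label{sec:equivariant}

We now work in the graded setting, without assuming an equivariant ample line bundle. Sumihiro's theorem states that on a normal $\CC^*$-scheme of finite type, some positive power of any line bundle admits an equivariant structure \cite[Theorem 1.6]{Sum}. For normal $X$ this is all that Theorem \ref{thm:main} requires. The next proposition is needed only for the version in which $X_0$ is normal.

\begin{proposition}\label{prop:ample}
If $X_0$ is normal and has a tilting bundle, then $X$ has an equivariant ample line bundle.
\end{proposition}

\begin{proof}
A tilting bundle $T_0$ has nowhere zero rank, so the trace splits $\OO_{X_0}$ off $T_0^\vee\otimes T_0$. Thus $H^{>0}(X_0,\OO_{X_0})=0$, and line bundles on $X_0$ have no higher self-extensions. By Sumihiro's theorem there is an equivariant line bundle $L_0$ on $X_0$ which is very ample over $R/dR$ and has no higher cohomology.

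Any lift $L$ of $L_0$ is ample. Indeed, homogeneous generators of $H^0(X_0,L_0)$ extend to homogeneous sections $s_i$ of $L$ by Lemma \ref{lem:basechange}, and these generate $L$ by Lemma \ref{lem:nakayama}(2). They define a proper equivariant morphism from $X$ to a projective space over $R$. Its non-quasi-finite locus is closed and misses $X_0$, so the morphism is finite. This also shows that the invariant open sets $U_i=\{s_i\ne0\}$ are affine.

It remains to lift $L_0$. Write $X_B$ for the base change of $X$ to a $D$-algebra $B$. By Noetherian induction we may assume that $L_0$ lifts to $X_{D/J}$ for every non-zero graded ideal $J\subseteq d$.

\emph{Suppose that $D$ is not reduced.} Choose such a $J$ with $J^2=0$, and take $s_i$ and $U_i$ as above for a lift to $X_{D/J}$. The $U_i$ also give an invariant affine cover of $X$. For $i<j$, lift $s_i/s_j$ to a homogeneous unit $g_{ij}$ of $\OO_X(U_i\cap U_j)$. The elements $g_{ij}g_{jl}g_{il}^{-1}-1$ form a \v{C}ech $2$-cocycle of degree zero with values in $J\OO_X=\OO_X\otimes_DJ$. By the proof of Lemma \ref{lem:basechange}, the \v{C}ech complex of $\OO_X$ stays exact in positive degrees after tensoring with $J$. So this cocycle is the coboundary of a cochain $(h_{ij})$ of degree zero. The transition functions $g_{ij}(1-h_{ij})$ define the required equivariant lift.

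\emph{Suppose that $D$ is reduced.} Its normalisation $\tilde D$ is a finite product of non-negatively graded normal domains $D_\alpha$ with degree zero part $\CC$. For a flat morphism of finite type schemes, the points at which the fibre is geometrically normal form an open set \cite[IV, 12.1.6]{EGA}. By Lemma \ref{lem:nakayama}(2), all fibres of $X\to\Spec D$ are therefore geometrically normal. A flat scheme with normal fibres over a normal base is normal \cite[IV, 6.5.4]{EGA}, so each $X_{D_\alpha}$ is normal. Sumihiro's theorem and Proposition \ref{prop:lift} now lift $L_0$ to each $X_{D_\alpha}$.

If $\tilde D=D$ we are done. Otherwise the conductor $J$ is a non-zero graded ideal contained in $d$, and $D=\tilde D\times_{\tilde D/J}D/J$. By flatness, $\OO_X$ is the corresponding fibre product of structure sheaves. The lifts on $X_{D_\alpha}$ and $X_{D/J}$ become isomorphic on $X_{D_\alpha/JD_\alpha}$ by Lemma \ref{lem:unique}. Their fibre product along these isomorphisms is an equivariant sheaf on $X$. Milnor's patching theorem \cite[Section 2]{Mil} says that, for a fibre product of rings with one map surjective, a module glued in this way from finitely generated projective modules is finitely generated projective and restricts to the given modules. Applied on affine open sets, it shows that our sheaf is a line bundle lifting $L_0$.
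\end{proof}

\begin{theorem}\label{thm:graded}
In the graded setting, suppose that $X$ or $X_0$ is normal. Every equivariant tilting bundle $T_0$ on $X_0$ has an equivariant lift $T$, unique up to equivariant isomorphism. The bundle $T$ is tilting, and restriction makes $\End_X(T)$ a graded deformation of $\End_{X_0}(T_0)$ over $D$.
\end{theorem}

\begin{proof}
Sumihiro's theorem or Proposition \ref{prop:ample} provides an equivariant ample line bundle on $X$, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows the corrections of Lemma \ref{lem:correct} in a small case.

\begin{example}[A family of quadrics]
Let $D=R=\CC[[t]]$, and let $X\subset\PP^3_D$ be given by $xw=y^2-(1+t)z^2$, so that $X_0\cong\PP^1\times\PP^1$. For $u\in1+tD$ consider
\[
\phi=\begin{pmatrix}x&y-uz\\y+uz&w\end{pmatrix}\colon\OO_X^{\oplus2}\to\OO_X(1)^{\oplus2}.
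\]
The image of $\phi_0$ is the line bundle of one ruling. On $X$ we have $\det\phi=(u^2-1-t)z^2$, so $\phi$ has constant rank modulo $t^m$ exactly when $u^2\equiv1+t\pmod{t^m}$. Correcting $u$ one order at a time computes the power series $\sqrt{1+t}$.
\end{example}

The second shows that completeness of $D$ cannot replace completeness of $R$.

\begin{example}[A non-complete $R$]\label{ex:counter}
Let $D=\CC[[t]]$ and $R=D[x,y]$, and let $X$ be the blow-up of $\Spec R$ at the maximal ideal $(1-tx,y)$. Both $R$ and $X$ are flat over $D$. The centre of the blow-up misses the locus $t=0$, so $X_0=\mathbb A^2$ and $\OO_{X_0}$ is a tilting bundle. As $X$ is connected, any bundle lifting $\OO_{X_0}$ is a line bundle $L$. The exceptional curve $Z$ is a projective line over $\CC((t))$, and
\[
\RHom_X(L,L\otimes\OO_Z(-1))=\mathbf R\Gamma(Z,\OO_Z(-1))=0.
\]
So $L$ does not generate, and $\OO_{X_0}$ has no tilting lift.
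\end{example}

\end{document}
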